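\documentclass[11pt,a4paper]{article}

\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[subsection]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{propn}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[defn]{Remark}
\newtheorem{eg}[defn]{Example}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\res}{res}

\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\dd}{\mathrm{d}}

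\title{Constructing non-reductive quotients from invariants\\ of polynomial degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove an effective form of Rosenlicht's theorem for unipotent group actions in characteristic zero. Let $U$ be any unipotent subgroup of $\GL(n,\kk)$ and let $X\subseteq\kk^n$ be any irreducible closed $U$-stable subvariety. The ring of invariants of $X$ need not be finitely generated, and the orbits can have degree exponential in $n$. Nevertheless, the invariants of degree at most $15n^4\log n$ generate the field $\kk(X)^U$ and define a geometric quotient of a principal open subset of $X$. The main step is to show, by $L^2$ extension, that the ideal of every $U$-orbit is generated in degree at most $1+n^2/4$. For an arbitrary linear algebraic group we deduce a degree bound that involves only $n$ and a Levi factor. Examples show that the unipotent bound must grow at least linearly, and that no polynomial bound holds in the same generality for semisimple groups.
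\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

When a linear algebraic group $H$ acts on an irreducible variety $X$, a theorem of Rosenlicht \cite{ros56,ros63} provides a dense open subset of $X$ with a geometric quotient, whose function field is $\kk(X)^H$. To use the theorem one needs to know how complicated the open subset and the quotient map have to be. For reductive $H$, Mumford's geometric invariant theory \cite{mfk94} builds its quotients from a finitely generated ring of invariants, and the degrees of the generators can be bounded \cite{der01}. For non-reductive $H$ there can be no such bound, because the ring need not be finitely generated \cite{nag59}. Tevelev \cite{tev26} has shown that this already happens for a linear action of $\GG_a^2$ in seven variables.

Doran and Kirwan \cite{dk07}, and then B\'erczi, Doran, Hawes and Kirwan \cite{bdhk15}, developed a geometric invariant theory that does without finite generation. Their quotients are glued from principal open sets $X_f$, and are embedded and completed using finitely many invariant sections of a sufficiently high power of the linearisation. In \cite[\S2.1.1]{bdhk15} the central problem of the subject is identified as that of making Rosenlicht's theorem explicit. The power of the linearisation, however, comes from a noetherian argument. This leaves the following question: \emph{in what degree do the invariants of a non-reductive group suffice to construct a quotient?} Later developments \cite{bdhk18,hhj26,cm26} give much stronger geometric conclusions when the unipotent radical is graded by a one-parameter subgroup and the stabilisers are suitably restricted, but they do not apply to an arbitrary unipotent action.

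There are two established ways of producing generators of $\kk(X)^H$. The first takes the coefficients of the Chow form of the generic orbit \cite{ros56}, or of a Gr\"obner basis of its ideal \cite{mqb99,hk07}. The resulting estimates, like those of Kadish \cite{kad10}, depend on the degree of the orbit. The second, for solvable groups, eliminates one group parameter at a time using slices \cite{miy71,gp93,vde93,kem17}, and the degrees can be multiplied at each step. For a unipotent subgroup of $\GL(n,\kk)$, both the degree of the orbit and the degrees of the slice invariants can be exponential in $n$ (Example \ref{eg:classical}). We know of no earlier polynomial bound. Degree bounds for fields of invariants have been studied closely for finite groups \cite{bghr23,bd25}, but the methods used there rely on averaging over the group.

Our aim is to prove that polynomial degree is always enough for unipotent groups. Throughout we write
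\begin{equation}\label{eq:Delta}
\Delta=\Delta(n):=\lfloor 15\,n^4\log n\rfloor .
\end{equation}
The main result, Theorem \ref{thm:main}, says the following.
\begin{quote}
\emph{Let $U\subseteq\GL(n,\kk)$ be unipotent and let $X\subseteq\kk^n$ be irreducible, closed and $U$-stable. There are invariants $f_1,\dots,f_s\in\OO(X)^U$ of degree at most $\Delta$, and a nonzero product $f$ of at most $n$ of them, such that
\[
X_f\longrightarrow\spec\kk[f_1,\dots,f_s,f^{-1}]
\]
is a geometric quotient.}
\end{quote}
No grading and no condition on stabilisers is required. The bound depends neither on $U$ nor on the degree or singularities of $X$. Semisimple groups do not have this property: for them the corresponding degrees can be exponential in $n$ (Example \ref{eg:semisimple}).

The article is arranged as follows. Section \ref{sec:background} collects the facts we need about unipotent orbits, together with an estimate for Hilbert functions and Ohsawa's $L^2$ extension theorem.

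Section \ref{sec:equations} deals with a single orbit. In Theorem \ref{thm:orbit} we prove that the ideal of a $d$-dimensional unipotent orbit in $\kk^n$ is generated by $n-d$ polynomials of degree at most
\[
1+d(n-d)\leq 1+n^2/4 .
\]
Classically the orbit is obtained by imposing $n-d$ equations in succession, each expressing one coordinate as a function of the earlier ones. We show that these functions have small growth, because their differentials are given by minors of the infinitesimal action. We then extend them to the ambient space with $L^2$ estimates. The losses in degree at the successive steps then add instead of multiplying.

In Section \ref{sec:quotients} we pass from equations to invariants. There is no Reynolds operator, and in its place we use an elementary lower bound for the number of invariants in a space of functions (Lemma \ref{lem:count}). A dimension count gives the main theorem. For a projective variety it yields a projective completion of a geometric quotient from the invariant sections of $\OO(m)$, for every $m\geq\Delta$ (Corollary \ref{cor:projective}).

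Section \ref{sec:general} treats other groups. For connected solvable groups the unipotent radical costs at most a factor $n\Delta$ over a maximal torus (Theorem \ref{thm:solvable}). For an arbitrary group whose Levi factor has dimension $\ell$ and degree $\delta$, acting on a normal projective variety, the rational invariants are generated in degree $3n(\ell+1)\delta\Delta^{\ell+1}$ (Theorem \ref{thm:general}). In particular the dimension of the unipotent radical does not appear in the exponent. Section \ref{sec:examples} gives examples, and Section \ref{sec:applications} gives applications to stratifications and to nilpotent Lie algebras.

Three limitations should be stated. Our lower bound is only $n-1$, so the optimal exponent is not determined. The open set $X_f$ may be smaller than the stable locus of \cite{dk07,bdhk15}. Finally, the results bound degrees, and we do not claim an efficient algorithm.

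\subsection{Notation and Conventions}

The ground field $\kk$ is algebraically closed of characteristic zero, subgroups are closed, and $\log$ is the natural logarithm. We fix a vector space $V$ of dimension $n\geq2$. The letter $U$ always denotes a unipotent subgroup of $\GL(V)$. It is connected, and its Lie algebra $\uu$ acts on functions by derivations, which we also regard as vector fields.

For a closed subvariety $X$ of a vector space, $\OO(X)_{\leq m}$ is the space of restrictions to $X$ of polynomials of degree at most $m$. Its elements are said to have \emph{degree at most $m$}. If $X$ is irreducible, the same phrase is used for a ratio of two such elements. Note that an invariant on $X$ need not be the restriction of an invariant polynomial.

If $X\subseteq V$ is irreducible, closed and stable under $H\subseteq\GL(V)$, then $\beta(X,H)$ denotes the least $m$ such that the field $\kk(X)^H$ is generated by invariant rational functions of degree at most $m$. We write $\beta(H)$ for the supremum of $\beta(X,H)$ over all such $X\subseteq V$.

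\section{Background: Unipotent Orbits and Two Estimates}
\label{sec:background}

The material in this section is known. In Section \ref{subsec:orbits} we recall the triangular description of unipotent orbits, due to Chevalley and Rosenlicht (see \cite[\S3.1]{cg90}), and introduce the generic orbit. In Section \ref{subsec:estimates} we state the two estimates used later.

\subsection{Orbits of Unipotent Groups}
\label{subsec:orbits}

Choose a basis $z_1,\dots,z_n$ of $V^*$ such that $u\cdot z_i-z_i$ lies in the span of $z_1,\dots,z_{i-1}$ for all $u\in U$. Then $\xi z_i$ lies in this span for all $\xi\in\uu$. The first $i$ coordinates define a quotient representation $V_i=\kk^i$, with $V_0=0$. Translations in the last coordinate of $V_i$ commute with $U$.

Let $O\subseteq V$ be an orbit and let $O_i\subseteq V_i$ be its image. Each $O_i$ is an orbit of a unipotent group in an affine variety, so it is smooth, irreducible and closed \cite[Proposition 4.10]{bor91}.

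\begin{lem}\label{lem:triangular}
For each $i$, either $O_i=O_{i-1}\times\kk$, or $O_i$ is the graph of a regular function $\psi_i$ on $O_{i-1}$.
\end{lem}

\begin{proof}
The stabiliser of a point $y\in O_{i-1}$ is connected and acts on the line $\{y\}\times\kk$ by translations. The fibre of $O_i$ over $y$ is one of its orbits, so it is the whole line or a single point. By homogeneity the same alternative holds for every $y$. In the second case $O_i\to O_{i-1}$ is a bijective morphism of smooth irreducible varieties in characteristic zero, hence an isomorphism.
\end{proof}

\begin{defn}
The \emph{jump set} of $O$ is the set $J$ of indices $i$ such that $O_i=O_{i-1}\times\kk$.
\end{defn}

By induction, the functions $z_j$ with $j\in J$ and $j\leq i$ identify $O_i$ with an affine space. In particular $|J|=\dim O$.

Now let $X$ be an irreducible affine $U$-variety. Choose an algebraically closed field $\Omega\supseteq\kk(X)$, and let $\eta\in X(\Omega)$ be the point defined by the inclusion $\OO(X)\subseteq\Omega$. The \emph{generic orbit} is the $\Omega$-variety $O_\eta=U(\Omega)\cdot\eta$. Its dimension is the generic rank of the infinitesimal action, and so is the maximal dimension of an orbit in $X$. The restriction map
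\[
\res:\OO(X)\otimes_\kk\Omega\longrightarrow\OO(O_\eta)
\]
commutes with $\uu$, and $\res(a)(\eta)=a$ for $a\in\OO(X)$. Thus $\res$ is injective on $\OO(X)$, and it sends an invariant $a$ to the constant function with value $a\in\Omega$.

\begin{rmk}\label{rmk:independent}
If $a_1,\dots,a_r\in\OO(X)$ have linearly independent restrictions to $O_\eta$, then they are linearly independent over $\OO(X)^U$. Indeed, a relation with invariant coefficients restricts to a relation with constant coefficients. They are then also independent over $\kk(X)^U$. This field is the fraction field of $\OO(X)^U$, because the ideal of denominators of a rational invariant is a nonzero $U$-module and so contains a nonzero invariant.
\end{rmk}

\subsection{Hilbert Functions and $L^2$ Extension}
\label{subsec:estimates}

The first estimate is a standard weak form of Macaulay's bound.

\begin{lem}\label{lem:hilbert}
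Let $h$ be the Hilbert function of a graded quotient of a polynomial ring in $N+1$ variables over a field. Then
\[
h(j+t)\leq\exp(Nt/j)\,h(j)\qquad\text{for all }j\geq1,\ t\geq0 .
\]
In particular this holds for $h(m)=\dim\OO(Z)_{\leq m}$, where $Z$ is a closed subvariety of $\A^N$.
\end{lem}

\begin{proof}
Let $B_m$ be the set of exponents of the standard monomials of degree $m$ for some monomial order, so that $|B_m|=h(m)$. A divisor of a standard monomial is standard. Hence
\[
m\,h(m)=\sum_{\alpha\in B_m}\sum_i\alpha_i\leq\sum_{\gamma\in B_{m-1}}\sum_i(\gamma_i+1)=(m+N)\,h(m-1).
\]
Now multiply the inequalities $h(m)\leq(1+N/j)\,h(m-1)$ for $j<m\leq j+t$. The last assertion follows by taking the projective closure of $Z$.
\end{proof}

The second estimate is Ohsawa's version of the Ohsawa--Takegoshi theorem \cite{ot87}. We need only the case of a hypersurface and the trivial line bundle. For a holomorphic form $\gamma$ of top degree, $|\gamma|^2$ denotes the positive measure $|\gamma\wedge\bar\gamma|$.

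\begin{thm}[{\cite[Theorem in the Introduction]{ohs88}}]\label{thm:ohsawa}
Let $Z$ be a Stein manifold, $\varphi$ a plurisubharmonic function on $Z$, and $s$ a holomorphic function on $Z$ such that $\dd s$ vanishes nowhere on $Z'=\{s=0\}$. Let $\gamma$ be a holomorphic form of top degree on $Z'$ with $\int_{Z'}\exp(-\varphi)\,|\gamma|^2<\infty$. Then for every $\epsilon>0$ there is a holomorphic form $\Gamma$ of top degree on $Z$ which equals $\gamma\wedge\dd s$ at the points of $Z'$ and satisfies
\[
\int_Z\frac{\exp(-\varphi)}{(1+|s|^2)^{1+\epsilon}}\,|\Gamma|^2<\infty .
\]
\end{thm}

\section{Equations for Unipotent Orbits}
\label{sec:equations}

In this section we bound the degrees of the equations of an orbit $O\subseteq V$, of dimension $d$ and with jump set $J$. Written in the coordinates $z_j$ with $j\in J$, the functions $\psi_i$ of Lemma \ref{lem:triangular} can have exponentially large degree. We show that they have small degree when all of $z_1,\dots,z_{i-1}$ may be used. Section \ref{subsec:growth} bounds their growth, and Section \ref{subsec:extension} turns this into a degree bound. The general idea of deriving degree bounds from $L^2$ estimates with polynomial weights is familiar from the effective Nullstellensatz \cite{bro87}.

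\subsection{Growth along an Orbit}
\label{subsec:growth}

\begin{lem}\label{lem:differential}
Let $i\notin J$. There are polynomials $C_j\in\kk[z_1,\dots,z_{i-1}]$ of degree at most $d$ such that
\[
\dd\psi_i=\sum_{j\in J,\ j<i}C_j\,\dd z_j\qquad\text{on }O_{i-1}.
\]
\end{lem}

\begin{proof}
Put $e=\dim O_{i-1}\leq d$. If $e=0$ there is nothing to prove. Otherwise choose a chain of ideals $\uu=\uu_0\supset\uu_1\supset\dots\supset0$, each of codimension one in the preceding one. For $y\in O_{i-1}$ and $u\in U$ we have $\uu_a\cdot uy=u(\uu_a\cdot y)$, so $\dim(\uu_a\cdot y)$ does not depend on $y$. This dimension drops, by one, at exactly $e$ values of $a$. For each of these values pick an element of $\uu_{a-1}\setminus\uu_a$. We obtain vector fields $\xi_1,\dots,\xi_e\in\uu$ which form a basis of the tangent space at \emph{every} point of $O_{i-1}$.

The functions $z_j$ with $j\in J$ and $j<i$ are global coordinates on $O_{i-1}\cong\A^e$. Hence the determinant of the $e\times e$ matrix $(\xi_az_j)$ vanishes nowhere on $O_{i-1}$, and so it is a nonzero constant there.

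The function $z_i-\psi_i$ vanishes on $O_i$, to which each $\xi_a$ is tangent. Therefore
\[
\sum_{j\in J,\ j<i}(\xi_az_j)\,\frac{\partial\psi_i}{\partial z_j}=\xi_az_i\qquad(a=1,\dots,e)
\]
on $O_{i-1}$. All the $\xi_az_j$ and $\xi_az_i$ are linear forms in $z_1,\dots,z_{i-1}$. By Cramer's rule each $\partial\psi_i/\partial z_j$ is a constant multiple of an $e\times e$ determinant of such forms.
\end{proof}

\begin{propn}\label{prop:growth}
Suppose $\kk=\CC$ and let $i\notin J$. There is a constant $C$ such that
\[
|\psi_i(z)|^2\leq C\,(1+|z|^2)^{d+1}\qquad\text{for all }z\in O_{i-1}\subseteq\CC^{i-1}.
\]
\end{propn}

\begin{proof}
Let $\overline O$ be the normalisation of the closure of $O_{i-1}$ in $\PP^{i-1}$, and let $\sigma$ be the section of $\OO_{\overline O}(1)$ given by the hyperplane at infinity. Since $O_{i-1}$ is smooth and closed in $\CC^{i-1}$, it is the open set $\{\sigma\neq0\}$.

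Let $D$ be a component of $\{\sigma=0\}$ and let $\mu>0$ be the order of $\sigma$ along $D$. Each of $z_1,\dots,z_{i-1}$ has a pole of order at most $\mu$ along $D$. Near a general point of $D$ choose local coordinates, one of which is an equation $w$ of $D$, and put $\theta=w\,\partial/\partial w$. The operator $\theta$ does not increase the order of a pole along $D$, and it preserves that order when it is positive. By Lemma \ref{lem:differential},
\[
\theta\psi_i=\sum_jC_j\,\theta z_j ,
\]
and the right-hand side has a pole of order at most $(d+1)\mu$. The same is therefore true of $\psi_i$.

As $\overline O$ is normal, $\psi_i\sigma^{d+1}$ is a regular section of $\OO_{\overline O}(d+1)$. Its Fubini--Study norm is bounded on the compact space $\overline O$, which is the required inequality.
\end{proof}

\subsection{Extension to the Ambient Space}
\label{subsec:extension}

A function of small growth on a smooth affine variety need not be the restriction of a polynomial of small degree. In our situation, however, the equations which successively cut out the orbit have small growth too, and this is enough.

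\begin{thm}\label{thm:orbit}
Let $O\subseteq V$ be a $U$-orbit of dimension $d$, with jump set $J$. For each $i\notin J$ there is a polynomial $p_i\in\kk[z_1,\dots,z_{i-1}]$ with
\[
\deg p_i\leq1+d(n-d)
\]
which restricts to $\psi_i$ on $O_{i-1}$. The $n-d$ polynomials $z_i-p_i$ generate the ideal of $O$.
\end{thm}

\begin{proof}
The second assertion follows from the first. The polynomials $z_i-p_i$ vanish on $O$, and the quotient of $\OO(V)$ by the ideal they generate is the polynomial ring in the $z_j$ with $j\in J$. This ring maps isomorphically onto $\OO(O)$. We prove the first assertion in three steps.

(\textbf{Step 1:} Reduction to $\kk=\CC$.) In the chosen coordinates, $U$ and a point of $O$ are defined over a countable algebraically closed subfield $\kk_0\subseteq\kk$, which can be embedded in $\CC$. The assertion says that $\psi_i$ lies in the linear span of the restrictions of finitely many given monomials. This condition is unaffected by extension of scalars from $\kk_0$. So we may assume $\kk=\CC$.

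(\textbf{Step 2:} A chain of hypersurfaces.) Fix $i\notin J$, and put $N=i-1$ and $e=\dim O_N$. If $e=0$ then $\psi_i$ is constant, so assume $e\geq1$. For $0\leq b\leq N$ let
\[
Z_b=O_b\times\CC^{N-b}\subseteq\CC^N,
\qquad\text{so that}\qquad
\CC^N=Z_0\supseteq Z_1\supseteq\dots\supseteq Z_N=O_N .
\]
Each $Z_b$ is an affine space, with coordinates $z_j$ ($j\in J$, $j\leq b$) and $z_{b+1},\dots,z_N$. Let $\omega_b$ be the wedge product of the differentials of these coordinates, in increasing order of index.

If $b\in J$ then $Z_b=Z_{b-1}$ and $\omega_b=\omega_{b-1}$. There are $N-e$ other values of $b$ in $\{1,\dots,N\}$. For these, $Z_b$ is the zero set in $Z_{b-1}$ of
\[
s_b=z_b-\psi_b ,
\]
and $\omega_{b-1}=\pm\,\omega_b\wedge\dd s_b$ at the points of $Z_b$. Put $\rho=1+|z|^2$ on $\CC^N$. By Proposition \ref{prop:growth} there is a constant $C$ with
\begin{equation}\label{eq:sb}
1+|s_b|^2\leq C\rho^{\,d+1}\qquad\text{on }Z_{b-1}.
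\end{equation}

For $M>0$ let $\mathcal H_b(M)$ be the space of holomorphic functions $g$ on $Z_b$ such that
\[
\int_{Z_b}|g|^2\rho^{-M}\,|\omega_b|^2<\infty .
\]
Fix $\epsilon>0$ and let $b\notin J$. Apply Theorem \ref{thm:ohsawa} to $Z_b\subseteq Z_{b-1}$, with $s=s_b$, $\gamma=g\,\omega_b$ and the plurisubharmonic weight $\varphi=M\log\rho$. Using \eqref{eq:sb}, we find that
\begin{equation}\label{eq:step}
\text{every }g\in\mathcal H_b(M)\text{ extends to an element of }\mathcal H_{b-1}\big(M+(1+\epsilon)(d+1)\big).
\end{equation}

(\textbf{Step 3:} Computing the degree.) On $Z_N\cong\CC^e$ we have $\rho\geq1+\sum_{j\in J,\,j\leq N}|z_j|^2$, so $\rho^{-e-\epsilon}$ is integrable against $|\omega_N|^2$. Proposition \ref{prop:growth} therefore gives $\psi_i\in\mathcal H_N(d+1+e+\epsilon)$. Applying \eqref{eq:step} $N-e$ times, we extend $\psi_i$ to an entire function $p_i\in\mathcal H_0(M)$ on $\CC^N$, where
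\[
M=d+1+e+\epsilon+(N-e)(1+\epsilon)(d+1).
\]
Distinct monomials are orthogonal on every sphere centred at the origin. Hence each monomial $z^\alpha$ occurring in the Taylor series of $p_i$ lies in $\mathcal H_0(M)$, which means that $|\alpha|<M-N$. As $\epsilon\to0$, the number $M-N$ tends to the integer $1+d(N-e+1)$. For small $\epsilon$ it follows that $p_i$ is a polynomial of degree at most $1+d(N-e+1)$. Finally, $N-e+1$ is the number of indices in $\{1,\dots,i\}\setminus J$, which is at most $n-d$.
\end{proof}

\section{Geometric Quotients in Polynomial Degree}
\label{sec:quotients}

We now apply Theorem \ref{thm:orbit} to the generic orbit of a variety $X$. This gives equations of small degree with coefficients in $\Omega$, but it says nothing about the degrees of those coefficients as functions on $X$. In Section \ref{subsec:counting} we obtain invariants of small degree by a dimension count, in the manner of Siegel's lemma. In Section \ref{subsec:main} we assemble them into a quotient, and in Section \ref{subsec:projective} we treat projective varieties.

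\subsection{From Equations to Invariants}
\label{subsec:counting}

\begin{defn}
Let $X$ be an irreducible affine $U$-variety and let $W\subseteq\OO(X)$ be a finite-dimensional $U$-submodule. The \emph{rank} of $W$ is the dimension of its restriction to the generic orbit:
\[
\rk W:=\dim_\Omega\res(W\otimes_\kk\Omega).
\]
\end{defn}

The next lemma is our substitute for the Reynolds operator.

\begin{lem}\label{lem:count}
In this situation $\dim W\leq\rk W\cdot\dim W^U$.
\end{lem}

\begin{proof}
We use induction on $\rk W$. If the rank is zero then $W=0$, since $\res$ is injective on $\OO(X)$.

Suppose $W\neq0$. As $\uu$ acts on $W$ by strictly triangular matrices, there is a largest $t\geq0$ such that some product $a=\xi_1\cdots\xi_t$ of elements of $\uu$ is nonzero on $W$. For every $\xi\in\uu$, both $\xi a$ and $a\xi$ vanish on $W$. The first fact gives $aW\subseteq W^U$. The second shows that $W'=\ker(a|_W)$ is a $U$-submodule.

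The operator $a$ annihilates $\res(W'\otimes\Omega)$. It does not annihilate $\res(W\otimes\Omega)$, because $\res$ commutes with $a$ and is injective on $\OO(X)$. Hence $\rk W'<\rk W$, and
\[
\dim W\leq\dim W'+\dim W^U\leq(\rk W'+1)\dim W^U\leq\rk W\cdot\dim W^U.\qedhere
\]
\end{proof}

Let $X\subseteq V$ be irreducible, closed and $U$-stable, and let $X_i\subseteq V_i$ be the closure of its image. Let $J$ be the jump set of the generic orbit of $X$, and put $d=|J|$.

\begin{propn}\label{prop:step}
Let $i\notin J$ and put $A=\OO(X_{i-1})$. The $U$-variety $X_{i-1}\times\kk\subseteq V_i$ has an invariant of the form
\[
F_i=Q_iz_i+P_i,\qquad\text{with }P_i\in A_{\leq\Delta}\text{ and }0\neq Q_i\in A_{\leq\Delta-1}.
\]
The coefficient $Q_i$ is itself invariant.
\end{propn}

\begin{proof}
The last assertion follows by comparing coefficients of $z_i$, since $u\cdot z_i-z_i\in A$. Suppose that no such $F_i$ exists. We will show that the spaces $R_j=(A_{\leq j})^U$ grow too fast.

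(\textbf{Step 1:} The generic orbit.) Take $\Omega$ large enough to contain an element $\tau$ transcendental over $\kk(X)$. Let $O=O_\eta$ be the generic orbit of $X$. Its image $O_{i-1}$ is the generic orbit of $X_{i-1}$.

The point $(\eta_1,\dots,\eta_{i-1},\tau)$ is a generic point of $X_{i-1}\times\kk$. Its orbit $O'$ is the translate of $O_i$ by $\tau-\eta_i$ in the last coordinate. By Theorem \ref{thm:orbit} over $\Omega$, the orbit $O'$ is the graph over $O_{i-1}$ of a polynomial of degree at most
\[
E:=1+d(n-d)\leq n^2/2 .
\]
Put $r(t)=\dim_\Omega\OO(O_{i-1})_{\leq t}$ and $m=nE\leq n^3/2$. Since $i-1\leq n-1$, Lemma \ref{lem:hilbert} gives
\begin{equation}\label{eq:ratio}
r(m)\leq3\,r(m-E).
\end{equation}

(\textbf{Step 2:} A growth inequality.) Let $j\geq0$ satisfy $j+m\leq\Delta$, and consider the linear span of products
\[
W=R_j\cdot\big(A_{\leq m}+A_{\leq m-E}\,z_i\big)\ \subseteq\ A_{\leq j+m}+A_{\leq j+m-1}\,z_i\ \subseteq\ A[z_i].
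\]
This is a $U$-submodule, because $u\cdot z_i-z_i\in A_{\leq1}$ and $E\geq1$. We estimate the three quantities in Lemma \ref{lem:count}.

By Remark \ref{rmk:independent}, the space $A_{\leq t}$ contains $r(t)$ elements which are linearly independent over $A^U$. As $z_i$ is transcendental over $A$, it follows that
\[
\dim W\geq\big(r(m)+r(m-E)\big)\dim R_j .
\]
On $O'\cong O_{i-1}$ the elements of $R_j$ are constant and $z_i$ has degree at most $E$. Hence $\rk W\leq r(m)$. Finally, by our supposition no invariant in $W$ involves $z_i$, so $W^U\subseteq R_{j+m}$. Lemma \ref{lem:count} and \eqref{eq:ratio} now give
\begin{equation}\label{eq:fast}
\dim R_{j+m}\geq\tfrac43\dim R_j .
\end{equation}

(\textbf{Step 3:} The contradiction.) Let $q=\lfloor30\,n\log n\rfloor$. Then $qm\leq\Delta$ and $q\geq30(n-1)\log n$. We have $R_0=\kk$ and $30\log(4/3)>8$, so \eqref{eq:fast} yields
\[
\dim R_{qm}\geq(4/3)^q>n^{8(n-1)} .
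\]
On the other hand, $R_{qm}$ consists of restrictions of polynomials of degree at most $\Delta$ in at most $n-1$ variables. For $n\geq2$ we have $\Delta+1\leq16\,n^4\log n\leq n^8$. Hence $\dim R_{qm}\leq(\Delta+1)^{n-1}\leq n^{8(n-1)}$, a contradiction.
\end{proof}

\subsection{The Main Theorem}
\label{subsec:main}

\begin{thm}\label{thm:main}
Let $U\subseteq\GL(V)$ be unipotent, with $\dim V=n\geq2$, and let $\Delta$ be as in \eqref{eq:Delta}. Let $X\subseteq V$ be an irreducible closed $U$-stable subvariety. Let $d$ be the maximal dimension of an orbit in $X$, and let $J$ be the jump set of the generic orbit. Then there are invariants
\[
h,\quad Q_i,\quad F_i\ \in\ \OO(X)^U\qquad(i\notin J)
\]
of degree at most $\Delta$ such that $f=h\prod_{i\notin J}Q_i$ is nonzero and the following hold.
\begin{enumerate}
\item\label{it:field} The field $\kk(X)^U$ is generated by the $n-d$ functions $g_i=F_i/Q_i$. If $X=V$, these are algebraically independent.
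\item\label{it:ring} The algebra $B=\OO(X_f)^U$ is generated by $h$, the $Q_i$, the $F_i$ and $f^{-1}$. Moreover $\OO(X_f)$ is the polynomial ring over $B$ in the $z_j$ with $j\in J$.
\item\label{it:quotient} The morphism $X_f\to Y=\spec B$ is a geometric quotient. If $d=\dim U$, it is a trivial principal $U$-bundle.
\end{enumerate}
In particular $\beta(U)\leq15\,n^4\log n$.
\end{thm}

\begin{proof}
For $i\notin J$ take $F_i=Q_iz_i+P_i$ from Proposition \ref{prop:step}, and pull it back along the equivariant map $X\to X_{i-1}\times\kk$. Since $X\to X_{i-1}$ is dominant, $Q_i$ remains nonzero on $X$.

The $d\times d$ minors of the infinitesimal action span the image of the equivariant map
\[
\textstyle\bigwedge^d\uu\otimes\bigwedge^dV^*\longrightarrow\OO(X)_{\leq d},\qquad(\wedge_a\xi_a)\otimes(\wedge_bl_b)\longmapsto\det(\xi_al_b).
\]
This image is nonzero, so it contains a nonzero invariant $h$. If $d=0$ we take $h=1$. Every orbit in $X_h$ has dimension $d$.

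The $z_j$ with $j\in J$ are coordinates on the generic orbit. Applying Remark \ref{rmk:independent} to the monomials in them, we see that
\begin{equation}\label{eq:algind}
\text{the functions }z_j\ (j\in J)\text{ are algebraically independent over }\kk(X)^U .
\end{equation}

(Proof of \ref{it:field}.) Let $K\subseteq\kk(X)^U$ be the field generated by the $g_i$. For $i\notin J$ we have $z_i=g_i-P_i/Q_i$, where $P_i/Q_i$ involves only $z_1,\dots,z_{i-1}$. By induction on $i$, the field $\kk(X)$ is generated over $K$ by the $z_j$ with $j\in J$. So any $c\in\kk(X)^U$ can be written as $p/q$, with $p$ and $q$ polynomials over $K$ in these variables. By \eqref{eq:algind}, the equation $p=cq$ holds coefficient by coefficient, and hence $c\in K$. If $X=V$, then the $n$ functions $g_i$ and $z_j$ generate $\kk(V)$, so they are algebraically independent.

(Proof of \ref{it:ring}.) Let $B'\subseteq B$ be the algebra generated by the listed functions. It contains each $Q_i^{-1}$. The same induction shows that $\OO(X_f)$ is generated over $B'$ by the $z_j$ with $j\in J$. By \eqref{eq:algind} it is a polynomial ring over $B'$, and its invariant elements are the constant polynomials. So $B'=B$.

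(Proof of \ref{it:quotient}.) By \ref{it:ring}, the morphism $X_f\to Y$ is the projection $Y\times\A^d\to Y$. Its fibres are $U$-stable and irreducible of dimension $d$. Every orbit in $X_f$ is closed of dimension $d$, so each fibre is a single orbit. The projection is affine, open and surjective. An invariant function on the preimage of an open subset of $Y$ is the pullback of its restriction to $Y\times\{0\}$. Thus the projection is a geometric quotient.

If $d=\dim U$, then the stabilisers in $X_f$ are finite and unipotent, hence trivial. The action map $U\times(Y\times\{0\})\to X_f$ is then a morphism of smooth $Y$-schemes which is an isomorphism on the fibres over all closed points. It is therefore \'etale and bijective, and so an isomorphism.
\end{proof}

\begin{rmk}
For $X=V$, the rationality of $\kk(V)^U$ is a theorem of Miyata \cite{miy71}. The existence of a quotient of the shape $X_f\cong Y\times\A^d$ is also known \cite{gp93,kem17}. What is new in Theorem \ref{thm:main} is the degree bound.
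\end{rmk}

\subsection{Projective Completions}
\label{subsec:projective}

We can now answer the question of the introduction in the setting of \cite{dk07,bdhk15}. Let $\PP(V)$ be the space of lines in $V$. A very ample linearisation $L$ on a projective $U$-variety $X$ embeds $X$ equivariantly in $\PP(V)$, with $V=H^0(X,L)^*$.

\begin{cor}\label{cor:projective}
Let $X\subseteq\PP(V)$ be irreducible, closed and $U$-stable, with homogeneous coordinate ring $S$. For $m\geq\Delta$ let
\[
\pi_m:X\dashrightarrow Y_m:=\proj\kk[S_m^U]
\]
be the rational map defined by the invariants of degree $m$. There is a nonzero homogeneous invariant $f'\in S^U$, of positive degree at most $n\Delta+1$ and independent of $m$, such that $\pi_m$ restricts to a geometric quotient of $X_{f'}$ onto a dense open subset of $Y_m$. In particular $\kk(Y_m)=\kk(X)^U$. If general stabilisers are trivial, then $X_{f'}$ lies in the stable locus of \cite[\S2.3.1]{bdhk15}.
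\end{cor}

\begin{proof}
Choose a nonzero $z\in S_1^U$. The chart $X_z$ is equivariantly isomorphic to the closed subvariety $\{z=1\}$ of the affine cone over $X$. Its invariants of degree at most $m$ are the elements of $z^{-m}S_m^U$. These generate the coordinate ring $A_m$ of the affine chart $\{z^m\neq0\}$ of $Y_m$.

Apply Theorem \ref{thm:main} to $X_z$. The functions $h$, $Q_i$ and $F_i$ lie in $A_m$, so $B=A_m[f^{-1}]$. Thus $Y$ is an open subset of $Y_m$. The invariant $f$ has at most $n$ nonconstant factors, so it has degree at most $n\Delta$, and we may take $f'=z^{n\Delta+1}f$.

The stable locus is the union of the sets $X_g$, for invariant sections $g$ of positive degree, such that $\OO(X_g)^U$ is finitely generated and $X_g$ is a trivial $U$-bundle over its spectrum. So the last assertion follows from parts \ref{it:ring} and \ref{it:quotient} of the theorem.
\end{proof}

\section{Degree Bounds for General Linear Algebraic Groups}
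\label{sec:general}

Let $H\subseteq\GL(V)$ be any linear algebraic group, with unipotent radical $U$. By Mostow's theorem \cite{mos56} we have $H=G\ltimes U$, where $G$ is a reductive subgroup, possibly disconnected, called a Levi factor. We take the quotient first by $U$ and then by $G$. In Section \ref{subsec:solvable} we consider triangularisable groups, for which the first quotient can be placed inside $V$ itself. Section \ref{subsec:arbitrary} treats the general case.

\subsection{Triangularisable Groups}
\label{subsec:solvable}

Suppose that $H$ preserves a complete flag in $V$, as every connected solvable group does. Then $G$ is diagonalisable.

\begin{thm}\label{thm:solvable}
Let $H=G\ltimes U$ be triangularisable, and let $X\subseteq V$ be irreducible, closed and $H$-stable. There is a $G$-equivariant rational map $\gamma:X\dashrightarrow V$, with coordinates of degree at most $\Delta$, such that the closure $Z$ of its image satisfies $\kk(Z)=\kk(X)^U$. Consequently
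\[
\beta(H)\leq n\Delta\cdot\beta(G).
\]
\end{thm}

\begin{proof}
Splitting the flag $G$-equivariantly, we may take each $z_i$ to be a $G$-eigenvector, of weight $\chi_i$ say. In Proposition \ref{prop:step}, the $U$-invariants in $A_{\leq\Delta}+A_{\leq\Delta-1}z_i$ form a $G$-module which is not contained in $A$. So $F_i$ can be chosen to be an eigenvector. Then $Q_i$ is an eigenvector, and $g_i=F_i/Q_i$ has weight $\chi_i$.

Define $\gamma$ by $z_i\circ\gamma=g_i$ for $i\notin J$ and $z_j\circ\gamma=0$ for $j\in J$. This map is $G$-equivariant, and $\kk(Z)=\kk(X)^U$ by Theorem \ref{thm:main}. Hence $\kk(X)^H=\kk(Z)^G$ is generated by ratios of polynomials of degree at most $b=\beta(Z,G)$ in the $g_i$. Multiplying numerator and denominator by $(\prod_iQ_i)^b$ shows that each such ratio has degree at most $n\Delta b$ on $X$.
\end{proof}

\subsection{Arbitrary Groups}
\label{subsec:arbitrary}

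For the reductive step we use a variant of Rosenlicht's Chow form argument. By Corollary \ref{cor:projective}, it has to be applied only to orbits of $G$.

\begin{thm}\label{thm:general}
Let $H=G\ltimes U\subseteq\GL(V)$ be a linear algebraic group. Let $\ell=\dim G$, and let $\delta$ be the degree of $G$ as a subvariety of $\End(V)$, that is, the sum of the degrees of its components. Let $X\subseteq\PP(V)$ be an irreducible normal closed $H$-stable subvariety. Then $\kk(X)^H$ is generated by invariant functions which are ratios of sections of $\OO_X(j)$, where
\[
j=3n(\ell+1)\,\delta\,\Delta^{\ell+1}.
\]
\end{thm}

\begin{proof}
Let $S$ be the homogeneous coordinate ring of $X$ and put $W=S_\Delta^U$. This is a $G$-module, and $\pi_\Delta:X\dashrightarrow Y_\Delta\subseteq\PP(W^*)$ is $G$-equivariant. By Corollary \ref{cor:projective} we have $\kk(X)^H=\kk(Y_\Delta)^G$.

Let $\Omega$ be an algebraic closure of $\kk(X)$, let $\eta\in X(\Omega)$ be the generic point, and put $y=\pi_\Delta(\eta)$. Let $Z\subseteq\PP(W^*)_\Omega$ be the closure of $G(\Omega)\cdot y$. It has pure dimension $e\leq\ell$.

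(\textbf{Step 1:} A set of generators.) Call $\lambda=(\lambda_0,\dots,\lambda_{e+1})\in W^{e+2}$ \emph{admissible} if the $\lambda_a$ have no common zero on $Z$. In that case $\lambda$ maps $Z$ finitely onto a hypersurface in $\PP^{e+1}_\Omega$. Let $\Phi_\lambda$ be the reduced equation of this hypersurface, scaled to have leading coefficient $1$ in the lexicographic order.

An automorphism of $\Omega$ which extends the action of an element of $H$ on $\kk(X)$ moves $y$ within its $G$-orbit. It therefore preserves $Z$ and fixes $\Phi_\lambda$. Taking first the identity of $H$ and then an arbitrary element, we see that the coefficients of $\Phi_\lambda$ lie in $\kk(X)^H$. Let $K$ be the field generated over $\kk$ by these coefficients, for all admissible $\lambda$. We claim that $K=\kk(X)^H$.

Let $w\notin Z$. The conditions that $\lambda$ is admissible, is defined at $w$, and satisfies $\lambda(w)\notin\lambda(Z)$ define an open subset of $(W\otimes\Omega)^{e+2}$. This subset is nonempty: take $\lambda_0,\dots,\lambda_e$ vanishing at $w$ and with no common zero on $Z$, and take $\lambda_{e+1}(w)\neq0$. It therefore contains a point of the Zariski dense subset $W^{e+2}$. Hence the forms $\Phi_\lambda(\lambda_0,\dots,\lambda_{e+1})$ cut out $Z$, and every automorphism $\sigma$ of $\Omega$ over $K$ preserves $Z$.

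Write $c\in\kk(Y_\Delta)^G$ as a ratio $p/p'$ of forms on $\PP(W^*)$ defined over $\kk$, with $p'(y)\neq0$. Then $p-cp'$ vanishes on $Z$, and hence so does $p-\sigma(c)p'$. Evaluating at $y$ gives $\sigma(c)=c$. As this holds for all $\sigma$, we have $c\in K$, which proves the claim.

(\textbf{Step 2:} A multiple of $\Phi_\lambda$ with small coefficients.) Let $G'$ be the intersection of $G$ with $\ell-e$ general affine hyperplanes of $\End(V)$ defined over $\kk$. It has pure dimension $e$ and degree at most $\delta$. The fibres of the orbit map of $y$ have dimension $\ell-e$, so in each component of $G$ the variety $G'$ meets a fixed fibre in a nonempty finite set. Thus $G'(\Omega)\cdot y$ is dense in $Z$.

By \cite{cha89}, the Hilbert function of a reduced projective variety of pure dimension $e$ and degree $\delta$ is at most $\delta\binom{t+e}{e}$ in degree $t$. Put $q=3(\ell+1)\delta\Delta^\ell$, so that $j=nq\Delta$. Fix an admissible $\lambda$, and consider the linear map
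\begin{align*}
S_j\otimes\kk[T_0,\dots,T_{e+1}]_q&\longrightarrow S_{j+q\Delta}\otimes\OO(G')_{\leq q\Delta},\\
\Psi(x;T)&\longmapsto\Psi\big(x;\lambda_0(gx),\dots,\lambda_{e+1}(gx)\big),
\end{align*}
where $\OO(G')_{\leq t}$ denotes the restrictions of polynomials of degree at most $t$ on $\End(V)$. By Lemma \ref{lem:hilbert} and the bound just quoted, the target has dimension at most
\[
3\dim S_j\cdot\delta\binom{q\Delta+e}{e}\leq3\delta\Delta^e\binom{q+e}{e}\dim S_j .
\]
The source has dimension $\frac{q+e+1}{e+1}\binom{q+e}{e}\dim S_j$, which is larger. So the kernel contains some $\Psi\neq0$. Its value at $\eta$ is a nonzero form in $T$ which vanishes on $\lambda(Z)$. Hence $\Psi=\Phi_\lambda\Theta$, where the coefficients of $\Theta$ are rational sections of $\OO_X(j)$.

(\textbf{Step 3:} Extracting the factor.) Let $a\in S_j$ be the leading coefficient of $\Psi$. It is also the leading coefficient of $\Theta$. Let $v$ be the order of vanishing along a prime divisor of $X$, extended to polynomials in $T$ by taking the minimum over the coefficients. By Gauss's lemma,
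\[
0\leq v(\Psi)=v(\Phi_\lambda)+v(\Theta)\leq v(c)+v(a)
\]
for every coefficient $c$ of $\Phi_\lambda$. Since $X$ is normal, $ac$ is a regular section of $\OO_X(j)$. So $c=(ac)/a$ has the required form.
\end{proof}

\section{Examples}
\label{sec:examples}

We first give two unipotent examples. One provides a lower bound, and the other shows why the classical constructions do not yield Theorem \ref{thm:main}. We then show that the hypotheses of that theorem cannot be dropped.

\subsection{Unipotent Groups}

\begin{eg}\label{eg:lower}
(The degrees must grow at least linearly.) Let $n\geq3$ and $V=\kk[t]/(t^n)$, and let
\[
U=\{\exp(a_1t+\dots+a_{n-2}t^{n-2})\mid a_i\in\kk\}
\]
act by multiplication. Write $x=x_0+x_1t+\dots+x_{n-1}t^{n-1}$, and let $\kappa$ be the coefficient of $t^{n-1}$ in $\log(x/x_0)$. In each hyperplane $\{x_0=c\}$ with $c\neq0$, the orbits are the level sets of $\kappa$. These are irreducible hypersurfaces of degree $n-1$, since $\kappa$ is $x_{n-1}/c$ plus a polynomial of degree $n-1$ in $x_1,\dots,x_{n-2}$.

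A polynomial of degree less than $n-1$ which vanishes on such an orbit therefore vanishes on the whole hyperplane. It follows that a rational invariant of degree less than $n-1$ is a function of $x_0$ alone. So neither Theorem \ref{thm:orbit} nor Theorem \ref{thm:main} holds with a uniform bound smaller than $n-1$.
\end{eg}

\begin{eg}\label{eg:classical}
(The classical constructions are exponential.) Let $r\geq2$, and let $V$ have the $n=2r$ coordinates $z,a_1,b_1,a_2,\dots,b_{r-1},a_r$, in this order. Let $(t_1,\dots,t_r)\in\GG_a^r$ fix $z$ and act by
\[
a_j\mapsto a_j+t_jz,\qquad b_j\mapsto b_j+2t_ja_j+(t_j^2+t_{j+1})z .
\]
On $X=\{z=1\}$ the orbits are the common level sets of the quadrics
\[
c_j=a_{j+1}-b_j+a_j^2\qquad(j=1,\dots,r-1).
\]
After a linear change of coordinates each orbit is a product of $r-1$ parabolas and a line, so it has degree $2^{r-1}$.

The jump coordinates are $a_1,b_1,\dots,b_{r-1}$. Each orbit meets the slice on which they vanish in a single point, whose other coordinates are given by $\tilde a_2=c_1$ and $\tilde a_{j+1}=c_j-\tilde a_j^2$. The slice invariant $\tilde a_r$ thus also has degree $2^{r-1}$.
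\end{eg}

\subsection{Necessity of the Hypotheses}

For tori there is no bound in terms of $n$ alone: if $\GG_m$ acts on $\kk^2$ with weights $1$ and $N\geq1$, the field of invariants is generated by $z_2/z_1^N$. Semisimple groups have only finitely many representations of each dimension, but for them the degrees can be exponential.

\begin{eg}\label{eg:semisimple}
Let $G=\SL(2,\kk)^r$ with $r\geq2$. Fix a Borel subgroup with maximal torus $T$, and let $\varpi_1,\dots,\varpi_r$ be the fundamental weights. Let $V$ be the sum of the $r+1$ irreducible representations with highest weights
\[
\varpi_1,\qquad\varpi_j+2\varpi_{j+1}\quad(1\leq j\leq r-1),\qquad\varpi_r ,
\]
so that $n=6r-2$. Let $W\subseteq V$ be the span of the highest weight vectors, with coordinates $w_0,\dots,w_r$, and put $X=G\cdot W$.

Since $W$ is stable under the Borel subgroup, $X$ is closed and irreducible. A general point of $X$ determines a point of the flag variety $(\PP^1)^r$, so $\dim X=2r+1$. The orbits in $X$ have dimension at most $2r$, and hence $\kk(X)^G\neq\kk$.

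Take a nonconstant invariant $p/q$ of degree at most $m$. Translating $p$ and $q$ by an element of $G$, we may assume $q|_W\neq0$. The restriction to $W$ is then a nonconstant element of
\[
\kk(W)^T=\kk\big(w_0^{-1}\,w_1\,w_2^{-2}\,w_3^{4}\cdots w_r^{(-2)^{r-1}}\big).
\]
As a rational function of $w_r$, any such element has degree at least $2^{r-1}$. Therefore $\beta(X,G)\geq2^{r-1}=2^{(n-4)/6}$.
\end{eg}

\begin{eg}
Characteristic zero is also needed. In characteristic $p$, let $q$ be a power of $p$ and let $\GG_a$ act on three-dimensional space by $(x,y,z)\mapsto(x,\,y+tx,\,z+t^qx)$. The orbits with $x\neq0$ are plane curves of degree $q$. The argument of Example \ref{eg:lower} shows that both equations and invariants of degree at least $q$ are required.
\end{eg}

\section{Applications}
\label{sec:applications}

We finish with two consequences of the uniformity of our bounds.

\subsection{Separating All Orbits}

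Since $\Delta$ does not depend on $X$, Theorem \ref{thm:main} can be applied repeatedly with no increase in degree, however complicated the successive complements become.

\begin{cor}
Every closed $U$-stable subvariety $X\subseteq V$ is a finite disjoint union of irreducible, locally closed, $U$-stable affine subvarieties $Z$ with the following properties.
\begin{enumerate}
\item The set $Z$ is the non-vanishing locus in $\overline Z$ of an invariant of degree at most $n\Delta$.
\item There is a geometric quotient $Z/U$, which is embedded as a locally closed subvariety of $\A^{2n}$ by polynomials of degree at most $\Delta$ whose restrictions to $Z$ are invariant.
\end{enumerate}
\end{cor}

\begin{proof}
We argue by noetherian induction. The only point needing care is that $X$ may be reducible, so that the open sets obtained from different components may overlap.

Choose an irreducible component $X'$ of $X$ of maximal dimension, and let $Z=X'_f$ be given by Theorem \ref{thm:main}. The functions $h$, $Q_i$ and $F_i$ embed $Z/U$ as a locally closed subvariety, and at most $2n$ of them are nonconstant. So $Z$ has both properties. Repeating this for the other components of $X$ and for the components of $X'\setminus Z$, and continuing by induction on dimension, we obtain a finite \emph{cover} of $X$ by sets with both properties.

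To obtain a partition we choose the invariants compatibly. Let $X''$ be the union of the other components of $X$. The ideal of $X'\cap X''$ in $\OO(X')$ is a nonzero $U$-module, so it contains a nonzero invariant $g$. Then $X'_{fg}$ is open in $X$, has the second property, and has a closed $U$-stable complement in $X$, to which the induction applies. This gives a partition with the second property, refining a cover with both properties.
\end{proof}

\begin{rmk}
The degree of $g$ in this proof is not controlled. The corollary is therefore to be read in the following precise sense: \emph{both properties hold for a finite cover of $X$, and the second property holds for a finite partition refining that cover.} We do not assert the first property for the members of the partition.
\end{rmk}

\subsection{Coadjoint Orbits and Casimir Elements}

Let $\mathfrak n$ be a nilpotent Lie algebra of dimension $n\geq2$. Its adjoint group acts unipotently on $\mathfrak n^*$. Symmetrisation is an isomorphism of filtered algebras from $\OO(\mathfrak n^*)^{\mathfrak n}$ onto the centre of the enveloping algebra of $\mathfrak n$ \cite[4.8.12]{dix96}. Theorems \ref{thm:orbit} and \ref{thm:main} therefore give the following.

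\begin{cor}
The ideal of every coadjoint orbit of $\mathfrak n$ is generated in degree at most $1+n^2/4$. The fraction field of the centre of the enveloping algebra of $\mathfrak n$ is freely generated by ratios of Casimir elements of order at most $15\,n^4\log n$.
\end{cor}

We do not know the true order of growth in any of these bounds. In particular, it remains open whether $\beta(U)$ is bounded by a linear function of $n$, or by a polynomial in $\dim U$ alone.

\begin{thebibliography}{BGHR23}

\bibitem[BDHK15]{bdhk15} G.~B\'erczi, B.~Doran, T.~Hawes and F.~Kirwan. Constructing quotients of algebraic varieties by linear algebraic group actions. arXiv:1512.02997.

\bibitem[BDHK18]{bdhk18} G.~B\'erczi, B.~Doran, T.~Hawes and F.~Kirwan. Geometric invariant theory for graded unipotent groups and applications. \emph{J. Topol.} 11 (2018), 826--855.

\bibitem[BD25]{bd25} B.~Blum-Smith and H.~Derksen. Generic orbits, normal bases, and generation degree for fields of rational invariants. Preprint, 2025.

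\bibitem[BGHR23]{bghr23} B.~Blum-Smith, T.~Garcia, R.~Hidalgo and C.~Rodriguez. Degree bounds for fields of rational invariants of $\mathbb Z/p\mathbb Z$ and other finite groups. arXiv:2303.05626.

\bibitem[Bor91]{bor91} A.~Borel. \emph{Linear Algebraic Groups}. Second edition, Springer, 1991.

\bibitem[Bro87]{bro87} W.~D.~Brownawell. Bounds for the degrees in the Nullstellensatz. \emph{Ann. of Math.} 126 (1987), 577--591.

\bibitem[Cha89]{cha89} M.~Chardin. Une majoration de la fonction de Hilbert et ses cons\'equences pour l'interpolation alg\'ebrique. \emph{Bull. Soc. Math. France} 117 (1989), 305--318.

\bibitem[CM26]{cm26} G.~Cooper and L.~Modin. Intrinsic non-reductive geometric invariant theory and moduli spaces of principal bundles with non-reductive structure groups. arXiv:2610.38837.

\bibitem[CG90]{cg90} L.~Corwin and F.~P.~Greenleaf. \emph{Representations of Nilpotent Lie Groups and Their Applications, Part I}. Cambridge University Press, 1990.

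\bibitem[Der01]{der01} H.~Derksen. Polynomial bounds for rings of invariants. \emph{Proc. Amer. Math. Soc.} 129 (2001), 955--963.

\bibitem[Dix96]{dix96} J.~Dixmier. \emph{Enveloping Algebras}. American Mathematical Society, 1996.

\bibitem[DK07]{dk07} B.~Doran and F.~Kirwan. Towards non-reductive geometric invariant theory. \emph{Pure Appl. Math. Q.} 3 (2007), 61--105.

\bibitem[GP93]{gp93} G.-M.~Greuel and G.~Pfister. Geometric quotients of unipotent group actions. \emph{Proc. London Math. Soc.} 67 (1993), 75--105.

\bibitem[HHJ26]{hhj26} E.~Hamilton, V.~Hoskins and J.~Jackson. Relative geometric invariant theory: reductive and non-reductive. arXiv:2609.05942.

\bibitem[HK07]{hk07} E.~Hubert and I.~A.~Kogan. Rational invariants of a group action. Construction and rewriting. \emph{J. Symbolic Comput.} 42 (2007), 203--217.

\bibitem[Kad10]{kad10} H.~Kadish. Polynomial bounds for invariant functions separating orbits. arXiv:1005.3082.

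\bibitem[Kem17]{kem17} G.~Kemper. Quotients by connected solvable groups. arXiv:1712.03838.

\bibitem[Miy71]{miy71} T.~Miyata. Invariants of certain groups I. \emph{Nagoya Math. J.} 41 (1971), 69--73.

\bibitem[Mos56]{mos56} G.~D.~Mostow. Fully reducible subgroups of algebraic groups. \emph{Amer. J. Math.} 78 (1956), 200--221.

\bibitem[MQB99]{mqb99} J.~M\"uller-Quade and T.~Beth. Calculating generators for invariant fields of linear algebraic groups. In \emph{Applied Algebra, Algebraic Algorithms and Error-Correcting Codes}, Lecture Notes in Comput. Sci. 1719, Springer, 1999, 392--403.

\bibitem[MFK94]{mfk94} D.~Mumford, J.~Fogarty and F.~Kirwan. \emph{Geometric Invariant Theory}. Third edition, Springer, 1994.

\bibitem[Nag59]{nag59} M.~Nagata. On the 14-th problem of Hilbert. \emph{Amer. J. Math.} 81 (1959), 766--772.

\bibitem[Ohs88]{ohs88} T.~Ohsawa. On the extension of $L^2$ holomorphic functions II. \emph{Publ. Res. Inst. Math. Sci.} 24 (1988), 265--275.

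\bibitem[OT87]{ot87} T.~Ohsawa and K.~Takegoshi. On the extension of $L^2$ holomorphic functions. \emph{Math. Z.} 195 (1987), 197--204.

\bibitem[Ros56]{ros56} M.~Rosenlicht. Some basic theorems on algebraic groups. \emph{Amer. J. Math.} 78 (1956), 401--443.

\bibitem[Ros63]{ros63} M.~Rosenlicht. A remark on quotient spaces. \emph{An. Acad. Brasil. Ci.} 35 (1963), 487--489.

\bibitem[Tev26]{tev26} J.~Tevelev. Hilbert's 14th problem for $\GG_a\times\GG_a$. arXiv:2612.09366.

\bibitem[vdE93]{vde93} A.~van den Essen. An algorithm to compute the invariant ring of a $\GG_a$-action on an affine variety. \emph{J. Symbolic Comput.} 16 (1993), 551--555.

\end{thebibliography}

\end{document}
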